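# On the microcanonical entropy of single energy levels in the mean field Potts model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean field $q$-state Potts model is considered in the microcanonical ensemble without averaging over neighboring energy levels. The convex dip in its entropy has so far been derived for a coarse-grained density of states. We show that, for $q\ge3$, the entropy of single levels converges uniformly to the same curve if and only if $q\ge5$. For these $q$ we find the degeneracy of every level away from the ends of the spectrum, with a relative error that vanishes as the number of spins $N$ grows. For $q=4$ convergence fails only on a bounded number of levels, and only when $4$ divides $N$. For $q=3$ the limit points fill a two-dimensional region. We also show that coarse-graining leaves a periodic ripple in the entropy, however wide the bins are. As a result, finite differences reproduce the negative specific heat only if the step in energy per spin is much larger than $N^{-1/2}$.

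PACS numbers: 05.70.Fh, 05.50.+q, 05.20.Gg, 02.10.De

## I. Introduction

When interactions are long-range, the entropy per particle need not be a concave function of energy even in an infinite system. The resulting convex dip contains an interval of negative specific heat, which is accessible in the microcanonical ensemble but not in the canonical one [1]. A standard example is the mean field (MF) Potts model with $N$ spins and $q\ge3$ states,

$$H=-\frac{2}{N-1}\sum_{i=1}^q N_i(N_i-1),\tag{1}$$

where $N_i$ counts the spins in state $i$. The energy is fixed by the integer $M=\sum N_i^2$, which has the parity of $N$. We call each integer of this parity a *level*. We use the variable $u=M/N^2$, so that the energy per spin is $e=-2u+O(1/N)$. The degeneracy and the entropy of a level are

$$W_N(M)=\sum_{\sum N_i=N,\ \sum N_i^2=M}\frac{N!}{N_1!\cdots N_q!},\qquad s_N=\frac1N\ln W_N(M).\tag{2}$$

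A level is *occupied* if $W_N(M)>0$.

Ispolatov and Cohen [2] enumerated (2) and found a rugged dependence on energy. They therefore passed to a coarse-grained entropy, replaced sums by integrals, and obtained the limit

$$s(u)=-x\ln x-(q-1)y\ln y,\qquad x=\frac{1+\sqrt{(q-1)(qu-1)}}{q},\quad y=\frac{1-x}{q-1}.\tag{3}$$

This function has a convex dip for every $q\ge3$. Costeniuc, Ellis and Touchette [3] derived it by large deviation theory, for an energy shell whose width is sent to zero after $N\to\infty$. For $q\ge4$ they assumed the form of the maximizing macrostate, which follows from a theorem of Harremoës and Topsøe [4]. The same curve has been recovered from a Gaussian ensemble [5], and fluctuation theorems are known in the canonical ensemble [6]. To our knowledge, it has not been determined whether (3) describes the quantity (2) itself, or how finely the dip can be resolved.

We answer both questions. Throughout, $u$ ranges over a fixed closed interval $I\subset(1/q,1)$ of positive length. All estimates are uniform in $u$, with constants depending on $q$ and $I$.

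**(A)** For $q\ge5$ and large $N$, every level in $I$ is occupied, and

$$\ln W_N(M)=Ns(u)-\tfrac32\ln N+\Delta_N,\qquad
\Delta_N=\begin{cases}O(1),&q\ge7,\\ O(\ln\ln\ln N),&q=6,\\ o(\ln N),&q=5.\end{cases}\tag{4}$$

For $q=5$ and $6$, $\Delta_N$ is unbounded. Equations (9), (11) and (14) give $W_N(M)$ up to a factor $1+O(N^{-1/5})$.

**(B)** For $q=4$ and any $\epsilon>0$, the number of occupied levels in $I$ with $|s-s_N|>\epsilon$ stays bounded as $N\to\infty$. It is zero for large $N$ not divisible by $4$. For suitable $I$ and $\epsilon$, it is nonzero for every large $N$ divisible by $4$.

**(C)** For $q=3$ and each $u_0\in(1/3,1/2)$, the limit points of $s_N$ as $N\to\infty$ and $u\to u_0$ fill an interval of positive length with upper end $s(u_0)$. On a fraction of the occupied levels in $I$ that tends to one,

$$s-s_N=(\ln N)^{-\ln2+o(1)}.$$

**(D)** For every $q\ge3$, the number of states in a bin of width at least of order $1/N$ in $u$ carries a nonconstant periodic factor, given in (20). Consider the second difference quotient of the binned entropy, with a step $\delta\to0$ that is at least of order $1/N$. It converges uniformly to $s''(u)$ if and only if $N\delta^2\to\infty$.

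Section II reduces (2) to a count of lattice points on a few spheres. This count is carried out in Section III for $q\ge5$. Section IV treats $q=4$ and $q=3$, and Section V returns to the coarse-grained entropy. The number-theoretic theorems we use are known and are stated where they are needed.

## II. Exact enumeration of states for MF Potts model

Let $n_i=N_i/N$, $f(\tau)=-\tau\ln\tau$ and $h(\mathbf n)=\sum f(n_i)$. The sum (2) has at most $(N+1)^q$ terms, each lying between $(N+1)^{-q}e^{Nh}$ and $e^{Nh}$. On an occupied level, therefore,

$$s_N=\max h(\mathbf n)+O(\ln N/N),\tag{5}$$

where the maximum is over the lattice points of that level.

The point $\mathbf n^*=(x,y,\dots,y)$ satisfies $\sum n_i^*=1$, $\sum n_i^{*2}=u$ and $x>1/q>y$. Let $n_1$ be the largest component of $\mathbf n$. If $\sum n_i^2=u$, the Cauchy–Schwarz inequality gives $n_1^2+(1-n_1)^2/(q-1)\le u$, so $n_1\le x$.

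We need a quantitative form of the result of [4], and obtain it by the interpolation argument familiar from moment problems [7]. Let $g$ be the quadratic polynomial that agrees with $f$ at $x$ and $y$ and has $g'(y)=f'(y)$. Since $f'''\ge1$ on $(0,1]$, the remainder formula for Hermite interpolation gives

$$g(\tau)-f(\tau)\ge\tfrac16(\tau-y)^2(x-\tau),\qquad 0\le\tau\le x.$$

The leading coefficient of $g$ is negative, because $f$ is concave. Hence $\sum g(n_i)\le\sum g(n_i^*)=s(u)$ whenever $\sum n_i^2\ge u$. Keeping only the remainder for $i=1$, we find

$$h(\mathbf n)\le s(u)-c\,(x-n_1)\quad\text{if }\ \sum n_i^2\ge u,\ \ n_1\le x,\tag{6}$$

with $c=(1/q-y)^2/6$. In particular $s_N\le s+O(\ln N/N)$.

We now sort the lattice points into *layers* according to $K=N_1$. Put

$$t=Nx-K,\qquad z_i=N_i-\frac{N-K}{q-1}\quad(i\ge2),\qquad m=\sum z_i^2 .$$

The depth $t$ of a layer runs over $\theta+\mathbb Z$, where $\theta$ is the fractional part of $Nx$. Within a layer, the vectors $z$ lie in a translate of the root lattice $A_d$, which has dimension $d=q-2$ and cell volume $\sqrt{q-1}$. Expanding the squares gives

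$$\sum N_i^2-N^2u=m-2N(x-y)t+\frac{q\,t^2}{q-1}.\tag{7}$$

Let

$$\lambda=\ln(x/y),\qquad r=x/y-1,\qquad \kappa=r-\lambda>0,\qquad T=\ln^2N.$$

For $|t|\le T$ and $m\le NT^2$, Taylor expansion about $\mathbf n^*$ gives

$$Nh=Ns+\lambda t-\frac{m}{2Ny}+O(T^3N^{-1/2}).$$

Stirling's formula then yields

$$q\,\frac{N!}{\prod N_i!}=\frac{\mathcal A_N\sqrt{q-1}}{(2\pi Ny)^{d/2}}\,e^{\lambda t-m/2Ny}\left[1+O(N^{-1/3})\right],\qquad
\mathcal A_N=\frac{q\,e^{Ns(u)}}{\sqrt{2\pi Nx(1-x)}}.\tag{8}$$

In this range all $N_i$ are positive and $N_1$ is strictly the largest. The factor $q$ accounts for the position of the largest component.

On the level $M=N^2u$ the left side of (7) vanishes. Thus $t\ge0$, and for $t\le T$ we have $m=2N(x-y)t\,[1+O(T/N)]$. The exponent in (8) becomes $-\kappa t+O(T^2/N)$.

Let $R(a,b)$ be the number of $v\in\mathbb Z^{q-1}$ with $\sum v_i=a$ and $\sum v_i^2=b$. The layer of depth $t\le T$ contains $R_t=R(N-K,M-K^2)$ points. Its two arguments have equal parity, and $m=b-a^2/(q-1)$. By (6), the layers with $t>T$ contribute at most $(N+1)^qe^{Ns-cT}$. For every $q\ge3$ we arrive at

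$$W_N(M)=\frac{\mathcal A_N\sqrt{q-1}}{(2\pi Ny)^{d/2}}\Big\{\left[1+O(N^{-1/3})\right]\sum_{0\le t\le T}e^{-\kappa t}R_t+O(N^{-1})\Big\}.\tag{9}$$

The layers are damped geometrically, at a rate $\kappa$ that does not depend on $N$. The sum over $K$ therefore cannot be replaced by an integral, and everything depends on whether the first few layers contain lattice points.

## III. MF Potts models with $q\ge5$

The function $R(a,b)$ was studied by Kloosterman [8]. Let us first take $q\ge6$, that is $d\ge4$, and $a\equiv b\pmod 2$. The asymptotic formula for a positive quadratic form on a lattice coset [9,10] states that, for $m>0$ and any $\epsilon>0$,

$$R(a,b)=\frac{\pi^{d/2}\,m^{d/2-1}}{\sqrt{q-1}\;\Gamma(d/2)}\,\mathfrak S+O\big(m^{(d-1)/4+\epsilon}\big),\qquad \mathfrak S=\prod_p\sigma_p .\tag{10}$$

The product runs over primes, and the local densities are

$$\sigma_p=\lim_{j\to\infty}p^{-j(d-1)}\,\#\Big\{v\bmod p^j:\ \sum v_i\equiv a,\ \sum v_i^2\equiv b\Big\}.$$

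The standard evaluation by Gauss sums [10] shows that each $\sigma_p$ is bounded above uniformly in $a$ and $b$. It gives $\sigma_p=1+O(p^{-2})$, except when $d=4$ and $p$ divides the integer $5m$. In that case $\sigma_p=1+O(p^{-1})$.

We must check that no $\sigma_p$ is small. We use the change of variables behind Cauchy's lemma on four squares,

$$X=v_1+v_2-v_3-v_4,\quad Y=v_1-v_2+v_3-v_4,\quad Z=v_1-v_2-v_3+v_4 .$$

If $v_1,\dots,v_4$ have sum $a$ and sum of squares $b$, then

$$X^2+Y^2+Z^2=4b-a^2,\qquad 4v_1=a+X+Y+Z .\tag{11}$$

For each $p$ there is an integer vector $v$ with $\sum v_i=a$ and $\sum v_i^2\equiv b\pmod{2p}$ whose components are not all congruent modulo $p$:

- For odd $p$, set $v_i=0$ for $i\ge5$ and solve (11) modulo $p$ with $Z=1$. This is possible because every residue is a sum of two squares. Lift the solution to integers with sum $a$.
- For $p=2$, let the number of odd components be the element of $\{1,2,3,4\}$ congruent to $b$ modulo $4$. At least one component is even, since $q-1\ge5$. Adjust the sum to $a$ by an even shift.

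Relabel so that $p\nmid v_1-v_2$. The substitution $(v_1,v_2)\to(v_1+\tau,v_2-\tau)$ changes $\sum v_i^2$ by $2\tau(v_1-v_2+\tau)$. By Hensel's lemma, this expression maps $p\mathbb Z_p$ onto $2p\mathbb Z_p$. Hence every choice of the other $d-1$ components in their classes modulo $p$ extends to a $p$-adic solution, and $\sigma_p\ge p^{1-d}$.

It follows that $\mathfrak S$ lies between two positive constants for $q\ge7$. For $q=6$,

$$|\ln\mathfrak S|\le C+C\sum_{p\mid5m}\frac1p=O(\ln\ln\ln N).\tag{12}$$

The layer with $1\le t<2$ has $m\asymp N$, so in both cases

$$\sum_{0\le t\le T}e^{-\kappa t}R_t\ge N^{d/2-1-o(1)}.\tag{13}$$

Relative to (13), the errors in (10) are $O(N^{-1/5})$, as is the possible term $R_0\le1$. Substituting (10) into (9), we obtain for $q\ge6$

$$W_N(M)=\frac{\mathcal A_N\,r^{d/2}}{2N(x-y)\,\Gamma(d/2)}\sum_{0<t\le T}t^{d/2-1}e^{-\kappa t}\,\mathfrak S_t\ \left[1+O(N^{-1/5})\right],$$

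where $\mathfrak S_t$ is the singular series of the layer.

For $q=5$ the layers can be counted exactly. Let $r_3(D)$ be the number of representations of $D$ as a sum of three squares, and take $D=4b-a^2=4m$ in (11).

- If $a$ is odd, then $D\equiv3\pmod 8$ and $X,Y,Z$ are odd. The vector $v$ is integral exactly when $4\mid a+X+Y+Z$. This holds for exactly one of $\pm(X,Y,Z)$.
- If $a$ is even, then $X,Y,Z$ are even and $(a+X+Y+Z)/2\equiv b\equiv0\pmod2$. The vector $v$ is always integral.

The formula for all $q\ge5$ is thus

$$W_N(M)=\mathcal A_N\left[1+O(N^{-1/5})\right]\times
\begin{cases}
\dfrac{r^{d/2}}{2N(x-y)\Gamma(d/2)}\displaystyle\sum_{0<t\le T}t^{d/2-1}e^{-\kappa t}\,\mathfrak S_t, & q\ge6,\\[3ex]
\dfrac{1}{(2\pi Ny)^{3/2}}\displaystyle\sum_{0\le t\le T}\varepsilon_t\,e^{-\kappa t}\,r_3(4m), & q=5,
\end{cases}\tag{14}$$

where $\varepsilon_t=1$ if $N-K$ is odd and $\varepsilon_t=2$ if it is even.

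To justify the error term for $q=5$, we use the theorems of Gauss and Siegel [10]. They give $r_3(D)\le D^{1/2+o(1)}$ for all $D$, and

$$r_3(D)=D^{1/2+o(1)}\quad\text{for } D\not\equiv0,4,7\pmod8.\tag{15}$$

One of the two layers with $1\le t<3$ has $N-K$ odd, so (15) applies to it. The sum in (14) is therefore $N^{1/2+o(1)}$, and it absorbs the additive error in (9). Since $\mathcal A_N\asymp N^{-1/2}e^{Ns}$, Eq. (14) and the bounds on $\mathfrak S$ give (4).

It remains to see that $\Delta_N$ is unbounded for $q=5,6$. Fix $K$ with $K/N$ in the interior of the range of $x$, and let $a=N-K$. For a prime $p\equiv1\pmod5$, choose $b$ modulo $p$ so that $-4m$ is a nonzero square if $q=5$, and so that $p\mid 5m$ if $q=6$. The numbers of solutions modulo $p$ are then $p^2+p$ and $p^3+p^2-p$, respectively.

Impose these conditions for a finite set of such primes, and average $R(a,b)$ over the remaining $b$ with $N\le m\le2N$. Counting lattice points in the corresponding spherical shell shows that, for large $N$, the average is at least

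$$c\,N^{d/2-1}\prod_p(1+p^{-1}-p^{-2}),$$

with $c$ independent of the set of primes. These layers have $t=O(1)$, and the product can be made arbitrarily large. By (9), the maximum of $\Delta_N$ over $I$ tends to infinity. This completes the proof of (A).

Equation (14) identifies two sources of the ruggedness observed in [2]. The arithmetic factors change from one level to the next. The phase $\theta$ produces a slower modulation, whose period is of order one in the total energy.

## IV. MF Potts models with $q=4$ and $q=3$

For smaller $q$ the first layers may be empty. We then use (5) and consider the whole sphere at once.

Let us begin with $q=4$. Applying (11) to the four occupation numbers gives

$$X^2+Y^2+Z^2=D,\qquad D=4M-N^2=(4u-1)N^2 .$$

The point $\mathbf n^*$ corresponds to the direction $(1,1,1)$. Write $D=4^jD_0$ with $4\nmid D_0$. On an occupied level $D_0\not\equiv7\pmod 8$, so (15) applies to $D_0$.

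If $N$ is even, every solution gives integer $N_i$, and the solutions are $2^j$ times those for $D_0$. If $N$ is odd, then $D=D_0$. The condition $4\mid N+X+Y+Z$ is then equivalent to $\chi(NXYZ)=1$, where $\chi$ is the nontrivial character modulo $4$.

Let $P$ be a homogeneous harmonic polynomial of degree $l\ge1$. The sums of $P$ and of $\chi(XYZ)P$ over the solutions for $D_0$ are Fourier coefficients of cusp forms of weight $l+3/2$, whose level is a power of $2$. By the theorems of Iwaniec, Duke and Schulze-Pillot [11], such coefficients are $O(D_0^{(l+1)/2-\gamma})$ for $4\nmid D_0$, with a fixed $\gamma>0$. The sum of $\chi(XYZ)$ itself vanishes by symmetry.

Comparing with (15) and using Weyl's criterion, we see that the admissible directions become equidistributed on the sphere as $D_0\to\infty$. Some of them approach $(1,1,1)$. By (5), for each $\epsilon>0$ there is a constant $C_\epsilon$ such that, for large $N$ and every occupied level in $I$,

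$$|s-s_N|\le\epsilon\quad\text{whenever } D_0>C_\epsilon .\tag{16}$$

Each value $D_0\le C_\epsilon$ gives a bounded number of levels in $I$, because $4^jD_0/N^2$ must lie in a fixed compact subset of $(0,\infty)$. If $N\equiv2\pmod4$, then $D/4=M-(N/2)^2$ is odd. Thus $D_0\ge D/4$ whenever $4\nmid N$, and in that case there are no exceptions for large $N$.

If $4\mid N$, choose $j$ so that $\xi=2^j/N\in[1/4,1/2)$, and take $M=(N^2+4^j)/4$. The only solutions are the permutations of $(\pm2^j,0,0)$. They give

$$\mathbf n=\tfrac14(1+\xi,\,1+\xi,\,1-\xi,\,1-\xi)$$

up to permutation, whereas $x=(1+\sqrt3\,\xi)/4$. This level is occupied and has $17/64\le u<5/16$. By (5) and (6), $s-s_N$ is bounded below on it by a positive constant. This proves (B).

We turn to $q=3$. Let $\omega=e^{2\pi i/3}$ and $\alpha=N_1+N_2\omega+N_3\omega^2$. Integer triples with sum $N$ correspond bijectively to Eisenstein integers $\alpha\equiv N\pmod{1-\omega}$; congruences between Eisenstein integers below are to this modulus. With $\phi=\arg\alpha$,

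$$|\alpha|^2=\nu=\frac{3M-N^2}{2},\qquad n_i=\frac13+\frac{2|\alpha|}{3N}\cos\Big(\phi-\frac{2\pi(i-1)}3\Big).\tag{17}$$

The levels correspond to the integers $\nu\equiv N^2\pmod3$, and the maxima of $h$ lie at $\phi\in\frac{2\pi}3\mathbb Z$.

We use the prime number theorem for sectors [12]. The number of prime elements $\varpi\equiv1$ with $|\varpi|^2\le V$ and argument in an arc of length $\ell$ is

$$\frac{3\ell}{2\pi}\,\mathrm{li}\,V+O\big(Ve^{-c\sqrt{\ln V}}\big),\tag{18}$$

uniformly in the arc. All but $O(\sqrt V)$ of these elements have as their norm a *split* prime, that is, a prime $p\equiv1\pmod 3$.

For $u_0<1/2$ the whole circle (17) lies inside the simplex of probability vectors. Fix any point of it and let $3\nmid N$. By (18), there are elements $\alpha=\pm\varpi\equiv N$ of prime norm such that $\alpha/N$ converges to this point. The only other elements with the same norm and residue are its rotations by powers of $\omega$ and their conjugates, and these merely permute the $N_i$.

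By (5), $s_N$ converges along these levels to the value of $h$ at the chosen point. Conversely, every limit point of $s_N$ is a value of $h$ on the circle. The limit points thus fill the range of $h$ on the circle, which by (6) is an interval of positive length with upper end $s(u_0)$.

For a typical level, let $\varphi$ be the smallest distance from $\frac{2\pi}3\mathbb Z$ to the argument of an element $\alpha\equiv N$ of norm $\nu$. We show that, for almost all norms $\nu$ that correspond to levels in $I$,

$$\varphi=(\ln N)^{-\frac12\ln2+o(1)}.\tag{19}$$

This is the analogue of results of Erdős and Hall on Gaussian integers [13]. We include a proof for the case needed here.

The number of norms up to $V$ is $L(V)\sim CV/\sqrt{\ln V}$, by the theorem of Landau and Bernays [14]. Those divisible by $k$, where $k$ is $3$ or a product of split primes, number $L(V/k)$. The norms under consideration are therefore a positive fraction of all norms up to $N^2$.

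Fix a small $\epsilon>0$, and put $\Lambda=\ln\ln N$ and $V_0=\exp[(\ln N)^\epsilon]$. Write $\nu=\nu_0p_1\cdots p_J$, where the $p_i$ are the split prime factors exceeding $V_0$. We have $L(N^2/k)\sim L(N^2)/k$ for $k=N^{o(1)}$, and at most $2\sqrt\Lambda$ prime factors of $\nu$ exceed $N^{1/\sqrt\Lambda}$. Turán's variance argument [14] therefore applies. For almost all $\nu$ it gives

$$J=\Big[\frac{1-\epsilon}2+o(1)\Big]\Lambda,\qquad J_0=\Big[\frac\epsilon2+o(1)\Big]\Lambda,$$

where $J_0$ is the number of split prime factors of $\nu_0$, counted with multiplicity.

Divide $(V_0,\infty)$ into cells whose endpoints have ratio $1+1/\ln N$. The number of integers up to $N^2$ that are divisible by $pp'$, with $p$ and $p'$ in one cell, is

$$O\big(N^2\Lambda/\ln N+N^2/V_0\big)=o(L(N^2)).$$

So we may assume that the $p_i$ lie in distinct cells. Group the norms according to $\nu_0$ and the set of cells. A group that straddles an end of the allowed interval lies within a factor $1+o(1)$ of that end, so such groups can be discarded. Within each remaining group, the $p_i$ are independent and uniformly distributed over the split primes of their cells.

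Choose $\varpi_i\equiv1$ at random among the elements of norm $p_i$. By (18), we can couple the angles $\arg\varpi_i$ with independent uniform angles $U_i$ so that they differ by $O(\ln^{-2}N)$. The total displacement $O(\Lambda/\ln^2N)$ is negligible on the scale (19).

By unique factorization, the arguments of the elements $\alpha$, modulo $2\pi/3$, are

$$\arg\alpha_0\pm\arg\varpi_1\pm\dots\pm\arg\varpi_J .$$

Here $\alpha_0\equiv N$ has norm $\nu_0$, and the number of choices for it is between $1$ and $6\cdot2^{J_0}$. Replace $\arg\varpi_i$ by $U_i$.

Each of the resulting sums is uniformly distributed, and there are at most $(\ln N)^{\frac12\ln2+o(1)}$ of them. A union bound gives $\varphi>(\ln N)^{-\frac12\ln2-\epsilon}$ with probability tending to one.

Now fix $\alpha_0$ and the first sign. The remaining $2^{J-1}$ sums are pairwise independent, because any two of their sign vectors are linearly independent. By Chebyshev's inequality, the probability that all of them miss an arc of length $\ell$ is $O(2^{-J}/\ell)$. Hence $\varphi<(\ln N)^{-\frac12\ln2+\epsilon}$ with probability tending to one. Since $\epsilon$ is arbitrary, (19) follows.

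When $\varphi$ is small, the closest point has positive $N_i$, so almost all of these norms give occupied levels. By (17), $x-\max n_i\asymp\varphi^2$ at that point, and it is no smaller at the other points. Equation (6) bounds $s-h$ below by a multiple of $\varphi^2$. The matching upper bound holds because $h$ is smooth and even in $\phi$ near $\phi=0$. Together with (5) and (19), this gives $s-s_N=(\ln N)^{-\ln2+o(1)}$ and proves (C).

## V. Connection to coarse-grained entropy

One might expect that a sufficiently wide bin removes every trace of the lattice. To test this, let $q\ge3$, take any real $u\in I$, and define

$$G_N(u)=\sum_{N^2u\le M<N^2u+wN}W_N(M).$$

The bin has width about $2w$ in the total energy. We allow any $w\in[w_0,\infty]$, possibly depending on $N$, with $w_0>0$ fixed. The choice $w=\infty$ counts all states up to a given energy, as in the Gibbs definition of entropy.

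We again sum over layers, now including negative $t$. Those with $t>T$ are negligible by (6). Since $f''\le-1$, every point satisfies

$$Nh\le Ns+\lambda t-m/2N.$$

This disposes of the layers with $t<-T$, and of the points with $|t|\le T$ and $m>NT^2$. To all other points we may apply (8).

Put $\rho=m/2Ny$ and $\mu=w/[2(x-y)]$. By (7), the bin is described by $t\le\rho/r<t+\mu$, up to shifts of order $T^2/N$ in $\rho$. On this set $e^{\lambda t-\rho}$ is bounded, because $0<\lambda<r$.

In the variable $z/\sqrt N$, the sum over a layer is a Riemann sum of mesh $O(N^{-1/2})$. Its domain is a spherical shell inside a ball of radius $T$. Replacing it by the integral costs $O(N^{-1/2}T^{d+1})$ per layer, in units of $\mathcal A_N$. Under the resulting Gaussian measure, $\rho$ has the Gamma distribution with density $\rho^{d/2-1}e^{-\rho}/\Gamma(d/2)$. Removing the cutoffs, we obtain

$$G_N(u)=\mathcal A_N\left[\Phi(\theta)+O(N^{-1/3})\right],\qquad
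\Phi(\theta)=\sum_{t\in\theta+\mathbb Z}e^{\lambda t}\,\mathrm{Prob}\{t\le\rho/r<t+\mu\}.$$

The term with $0\le t<1$ bounds $\Phi$ below by a positive constant that depends only on $q$, $I$ and $w_0$.

Let $\zeta_k=\lambda-2\pi ik$. The $k$th Fourier coefficient of $\Phi$ is the expectation of $\int_{\rho/r-\mu}^{\rho/r}e^{\zeta_kt}\,dt$. Therefore

$$\Phi(\theta)=\sum_{k\in\mathbb Z}\Phi_k\,e^{2\pi ik\theta},\qquad
\Phi_k=\frac{1-e^{-\zeta_k\mu}}{\zeta_k}\Big(\frac{r}{\kappa+2\pi ik}\Big)^{d/2}.\tag{20}$$

The series converges uniformly, so $\Phi$ is jointly continuous in $\theta$, $u$ and $w\in[w_0,\infty]$.

Replacing the sum over $K$ by an integral, as in [2], retains only $\Phi_0$. The next coefficient never vanishes. Indeed, $|1-e^{-\zeta_1\mu}|\ge1-e^{-\lambda\mu}$ implies

$$\frac{|\Phi_1|}{\Phi_0}\ge\frac{\lambda}{|\lambda-2\pi i|}\Big(\frac{\kappa}{|\kappa+2\pi i|}\Big)^{d/2}.\tag{21}$$

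The right side does not depend on the width of the bin. The reason is that the degeneracy grows exponentially with energy, so a bin is dominated by the few layers at its high-energy edge. The factor $\Phi$ is a counterpart, for the curved boundary $\sum n_i^2=u$, of the lattice correction in the Bahadur–Rao theorem [15].

The sign of the specific heat is opposite to that of $s''$, which one estimates by

$$\mathcal C_N(u)=\frac{\ln G_N(u+\delta)+\ln G_N(u-\delta)-2\ln G_N(u)}{N\delta^2}.$$

Let $\delta\to0$ with $N\delta$ bounded away from zero. Since $\ln\Phi$ is bounded,

$$\mathcal C_N=s''(u)+O(\delta^2)+O(1/N\delta^2).$$

Thus $N\delta^2\to\infty$ is sufficient for uniform convergence.

Suppose instead that $N\delta^2$ stays bounded along a subsequence. Put $\psi=\ln\Phi$, $\eta_1=N\delta\,x'(u)$ and $\eta_2=N\delta^2x''(u)/2$. Then $Nx(u\pm\delta)=Nx(u)+\eta_2\pm\eta_1+o(1)$, and

$$N\delta^2\,[\mathcal C_N-s''(u)]=F(\theta)+o(1),\qquad
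F(\theta)=\psi(\theta+\eta_2+\eta_1)+\psi(\theta+\eta_2-\eta_1)-2\psi(\theta).\tag{22}$$

The function $F$ has mean zero. If it vanishes identically, then

$$e^{2\pi ik\eta_2}\cos(2\pi k\eta_1)=1$$

for each $k$ at which $\psi$ has a nonzero Fourier coefficient. For these $k$, the number $2k\eta_1$ is an integer. Hence $\psi$, and with it $\Phi$, has period $2\eta_1$. By (21), $2\eta_1$ must then be an integer.

The parameters $u$, $w$, and $\eta_1,\eta_2$ modulo $1$ range over a compact set. So whenever $2\eta_1$ stays a fixed distance from the integers, $\max F$ and $-\min F$ exceed a positive constant.

Such values of $\eta_1$ occur in every subinterval of $I$, because $x'=1/[2(x-y)]$ is strictly monotone and $N\delta$ is bounded below. A further change of $u$ by $O(1/N)$ moves $\theta$ through a full period, while $\eta_1$ and $\eta_2$ change by $o(1)$. Consequently, in every subinterval and for all large $N$ in the subsequence,

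$$\sup\,(\mathcal C_N-s'')\ge\frac{c}{N\delta^2},\qquad \inf\,(\mathcal C_N-s'')\le-\frac{c}{N\delta^2},\tag{23}$$

where $c>0$ may depend on the subinterval. This proves (D). In particular, if $N\delta^2\to0$, the measured curvature takes arbitrarily large values of both signs, inside the dip as well as outside it.

For $q\ge7$, Eq. (4) shows that the condition $N\delta^2\to\infty$ is also sufficient when the second difference is formed from three single levels. For $q=5$ and $6$, it is enough that $N\delta^2\ge\ln N$.

## VI. Conclusion

For $q\ge5$, the convex dip of the MF Potts model requires no coarse-graining. It is present level by level, and the degeneracies are given asymptotically by (14). The threshold is sharp. For $q=4$, exceptional levels arise when $4M-N^2$ is a power of $4$ times a bounded number. For $q=3$, the curve (3) is the upper edge of a region filled by limit points, and typical levels approach it only logarithmically.

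For all $q\ge3$, binning removes the arithmetic fluctuations but leaves the ripple (20). This ripple fixes $N^{-1/2}$ as the resolution at which finite differences recover the negative specific heat. Our estimates exclude the two ends of the spectrum, where $x-y$ or $y$ vanishes and the layer expansion is no longer uniform.
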